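\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Automorphism groups in typical genus]{The largest automorphism group of a surface of typical genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ be the largest order of a group of automorphisms of a compact Riemann surface of genus $g\geq 2$. The bounds $8(g+1)\leq N(g)\leq 84(g-1)$ are classical, and each is attained infinitely often. We determine the behaviour of $N(g)$ for almost all $g$. We show that $N(g)=(8+o(1))g$ outside a set of density zero, and that the genera with $N(g)=8(g+1)$ have positive natural density.

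The second term of $N(g)$ depends on the parity of $g$. For even $g$ the difference $N(g)-8g$ has a limiting distribution. For odd $g$ it is typically of the same size as the largest divisor of $g-1$ composed of primes congruent to $1$ modulo $4$, and its logarithm obeys an arcsine law.

We also find, for every $c>8$, the rate of growth of the number of genera with $N(g)\geq c(g-1)$. The proofs rest on an analysis of $(2,m,n)$-groups that applies however many primes divide the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of automorphisms of a compact Riemann surface of genus $g\geq 2$. The action has {\it signature} $(h;m_1,\dots,m_\ell)$ if the quotient surface has genus $h$ and the quotient map has $\ell$ branch points, of orders $m_1,\dots,m_\ell$. The $m_i$ are the {\it periods}, and we omit $h$ when it is zero. The Euler characteristic $\chi$ of the surface satisfies
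\begin{equation}\label{e: RH}
-\chi=2g-2=\mu|G|,\qquad \mu=2h-2+\sum_{i=1}^{\ell}\Bigl(1-\frac1{m_i}\Bigr).
\end{equation}
A finite group acts with signature $(2,m,n)$ precisely when it is generated by elements $x,y,z$ of orders $2,m,n$ with $xyz=1$. Such a group, with its generators, is a {\it $(2,m,n)$-group}. It is the rotation group of an orientably regular map, and we call $g$ its genus.

Gill \cite{gill} showed that a $(2,m,n)$-group is tightly constrained when few primes divide $\chi$. Results of this kind are steps towards a larger goal, which is to understand the symmetries of every surface, but they concern a sparse set of Euler characteristics. In this paper we consider a typical Euler characteristic instead, and we ask the oldest question in the subject: how large can $G$ be?

Write $N(g)$ for the maximum of $|G|$ over all Riemann surfaces of genus $g$. Then
$$8(g+1)\leq N(g)\leq 84(g-1).$$
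The upper bound is due to Hurwitz, and the lower bound to Accola \cite{accola} and Maclachlan \cite{maclachlan}. Our aim is to locate $N(g)$ within this range for almost all $g$.

\subsection{Results}

By {\it density} we mean natural density in the positive integers, and {\it almost all} means all outside a set of density zero. For a positive integer $a$, let $S(a)$ be the largest divisor of $a$ whose prime factors are all congruent to $1$ modulo $4$. Put
$$s(g)=\begin{cases}1&\text{if $g$ is even},\\ S(g-1)&\text{if $g$ is odd}.\end{cases}$$
Our main theorem strengthens the Accola--Maclachlan bound and shows that the stronger bound has the correct second term.

\begin{thm}\label{t: main}
For every $g\geq 2$ we have
\begin{equation}\label{e: lower}
N(g)\geq 8(g-1)+16s(g).
\end{equation}
Moreover the following hold.
\begin{enumerate}
\item For $K\geq 1$ and $X\geq 2$, the number of $g\leq X$ with $N(g)>8(g-1)+Ks(g)$ is
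$$O\bigl(XK^{-1/3}+X(\log X)^{-1/2}\bigr),$$
where the implied constant is absolute.
\item Equality holds in \eqref{e: lower} for a set of even $g$ of positive density, and for a set of odd $g$ of positive lower density.
\end{enumerate}
\end{thm}

Thus, if $\psi(g)$ is any function tending to infinity, then for almost all $g$
$$16s(g)\leq N(g)-8(g-1)\leq\psi(g)s(g).$$
The two parities lead to very different distributions.

\begin{thm}\label{t: even}
For each integer $t\geq 4$, the set of even $g$ with $N(g)=8(g-1)+4t$ has a density $\delta_t$, and $\sum_t\delta_t=\frac12$. Infinitely many of the $\delta_t$ are positive, including $\delta_4$ and $\delta_8$. The set of all $g$ with $N(g)=8(g+1)$ has density $\delta_4$, and $0<\delta_4<\frac13$.
\end{thm}

\begin{thm}\label{t: odd}
Let $0<\theta<1$. Among the odd integers $g\leq X$, the proportion with $N(g)\leq 8g+g^{\theta}$ tends to $\frac2\pi\arcsin\sqrt\theta$ as $X\to\infty$.
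\end{thm}

Next we count the genera for which $N(g)$ is unusually large. Let $F_c(X)$ be the number of $g$ with $2\leq g\leq X$ and $N(g)\geq c(g-1)$.

\begin{thm}\label{t: tail}
Fix $c$. As $X\to\infty$,
\begin{enumerate}
\item $F_c(X)\asymp X/\sqrt{\log X}$ if $8<c\leq 24$;
\item $F_c(X)=X^{1/2+o(1)}$ if $24<c\leq 48$;
\item $F_c(X)=X^{1/3+o(1)}$ if $48<c\leq 84$.
\end{enumerate}
In particular $N(g)=(8+o(1))g$ for almost all $g$.
\end{thm}

Part (3) is due to Larsen \cite{larsen}, and is included to complete the picture. Our method also restricts the structure of every large group in a typical genus.

\begin{thm}\label{t: structure}
Let $\varepsilon>0$. There is a constant $C$ such that the following holds for all but $O(X/\log X)$ of the integers $g\leq X$. If a group of order at least $\varepsilon g$ acts on a Riemann surface of genus $g$, then it has a metacyclic subgroup of index at most $(\log g)^C$. It also has a normal subgroup of order at most $(\log g)^C$ with metabelian quotient.
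\end{thm}

With $\varepsilon=2$ this covers every $(2,m,n)$-group of genus $g$. Whereas \cite[Theorem 1.1]{gill} bounds the rank of a non-abelian composition factor by the number of primes dividing $\chi$, Theorem \ref{t: structure} bounds its order by a power of $\log|\chi|$, for almost all $\chi$.

Two questions are left open. We do not compute $\delta_4$, and we do not prove that the odd genera giving equality in \eqref{e: lower} have a density. The classification of finite simple groups is used only to count simple groups of bounded order (and in the work of Larsen that we quote).

\subsection{The literature}

Accola and Maclachlan each proved that $N(g)=8(g+1)$ infinitely often, using sparse sequences of genera built from primes. Belolipetsky and Jones \cite{bj} found $N(p+1)$ for all large primes $p$; see also \cite{ijr}. Conder and Kulkarni \cite{ck} studied families of actions whose order is linear in the genus. Regular maps have been classified for many Euler characteristics with few prime factors, for example in \cite{bns,cst,cgs,lt}. To our knowledge, neither the typical size of $N(g)$ nor the frequency of the equality $N(g)=8(g+1)$ has been determined before.

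The closest earlier work is Larsen's paper \cite{larsen} on the frequency of the Hurwitz bound. We take from it the idea of separating, in the order of a finite group, the simple factors, the repeated primes and the primes that occur once. Related ideas appear in work of Bertram \cite{bertram}, and in the theorem of Conder, Verret and Young \cite{cvy} that the orders of the finite quotients of a finitely generated group have density $0$, $\frac12$ or $1$. Those results concern group orders. For $N(g)$ one must handle infinitely many signatures at once, so that the order no longer determines the genus, and the decisive signatures $(2,4,n)$ account for every genus.

Our constructions use standard tools, namely parallel products \cite{wilson} and homology covers \cite{macbeath1}.

\section{Background on groups and numbers}\label{s: background}

Throughout, $g\geq2$ is a genus and $p$ is a prime. We write $C_a$ for a cyclic group of order $a$, and $\tau(a)$ for the number of divisors of $a$. The largest normal subgroup of $G$ of order prime to $p$ is $O_{p'}(G)$. The finite group theory that we use can be found in \cite{isaacs}. From the classification we need the fact that there are $O(Y^{1/3})$ non-abelian simple groups of order at most $Y$.

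A finite group acts with signature $(m_1,\dots,m_\ell)$ if and only if it has generators $x_1,\dots,x_\ell$ of these orders with $x_1\cdots x_\ell=1$. By Hurwitz's bound, a group acting in genus at most $X$ has order at most $84X$.

\begin{thm}[\cite{accola,maclachlan}]\label{t: AM}
For every $g$ there is a $(2,4,2g+2)$-group of genus $g$ and order $8(g+1)$. If $3$ divides $g$, then $N(g)\geq 8(g+3)$.
\end{thm}

By \eqref{e: RH}, a group of order $N(g)$ therefore acts with $\mu<\frac14$. Solving this inequality gives the next lemma.

\begin{lem}\label{l: list}
The signatures with $0<\mu<\frac14$ are $(2,3,n)$ for $n\geq7$, $(2,4,n)$ for $n\geq 5$, and the following:
\begin{gather*}
(2,5,n)\ \ (5\leq n\leq 19),\qquad (2,6,n)\ \ (6\leq n\leq 11),\qquad (2,7,n)\ \ (7\leq n\leq 9),\\
(3,3,n)\ \ (4\leq n\leq 11),\qquad (3,4,4),\qquad (3,4,5),\qquad (2,2,2,3).
\end{gather*}
Those with $\mu<\frac1{12}$ are $(2,4,5)$ and $(2,3,n)$ for $7\leq n\leq 11$. The only one with $\mu<\frac1{24}$ is $(2,3,7)$.
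\end{lem}

We will enlarge groups by means of the following observation.

\begin{lem}\label{l: product}
Let $H=\langle x,y\rangle$ and $F=\langle x',y'\rangle$ be finite groups, and let $U$ be a normal subgroup of $F$ of order prime to $|H|$. Suppose that $x\mapsto x'U$, $y\mapsto y'U$ defines a homomorphism $H\to F/U$. Then the subgroup $\langle(x,x'),(y,y')\rangle$ of $H\times F$ has order $|H||U|$.
\end{lem}
\begin{proof}
The subgroup lies in the fibre product of $H$ and $F$ over $F/U$, which has order $|H||U|$. It maps onto both $H$ and $F$, so its order is divisible by $|H|$ and by $|U|$.
\end{proof}

For $q\geq3$ let $\cA_q$ be the set of positive integers whose prime factors are all congruent to $1$ modulo $q$. Let $\cB$ be the set of positive integers $b$ with $S(b)=1$.

\begin{lem}\label{l: sieve}
Let $Y\geq1$.
\begin{enumerate}
\item Each of $\cA_q$ and $\cB$ has $O(Y/\sqrt{\log 2Y})$ elements up to $Y$, the constant for $\cA_q$ depending on $q$.
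\item Let $a$ and $r$ be integers with $1\leq a\leq r$. The number of positive integers $k\leq Y$ such that $ak-4$ is divisible by no prime $p>r$ with $p\equiv1\pmod 4$ is $O\bigl(Y\sqrt{\log 2r}/\sqrt{\log 2Y}\bigr)$.
\item We have $\sum_{f\in\cA_4,\,f\leq Y}f^{-1}(\log(2Y/f))^{-1/2}=O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The upper bound sieve \cite[Theorem 2.2]{hr} says that, if one residue class is removed modulo each prime in a set $\mathcal P$, then
$$O\Bigl(Y\prod_{p\in\mathcal P,\ p\leq Y}(1-1/p)\Bigr)$$
integers in $[1,Y]$ remain. Parts (1) and (2) follow from this and Mertens' theorem for arithmetic progressions. In (2), note that the sieving primes do not divide $a$.

For (3), let $2^{J-1}\leq Y<2^J$. By (1), the terms with $2^{j-1}\leq f<2^j$ contribute $O\bigl((j(J-j+1))^{-1/2}\bigr)$. The sum of these quantities over $1\leq j\leq J$ is bounded.
\end{proof}

We also need asymptotic forms of (1), which go back to Landau and follow from the Selberg--Delange method \cite[Chapter II.5]{tenenbaum}.

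\begin{lem}\label{l: landau}
Each of the following sets has counting function asymptotic to a positive multiple of $Y/\sqrt{\log Y}$: the set $\cA_4$; the set of even elements of $\cB$; the set of elements of $\cA_3$ prime to a fixed integer.
\end{lem}

\section{Bounding the number of genera}\label{s: bound}

In this section we split the order of a finite group into two factors. One lies in a very sparse set, and the other comes from quotients that are easy to describe.

Call a positive integer {\it thin} if it has the form $Pw$, where $P$ is a product of orders of non-abelian simple groups (possibly empty), and every prime $p>19$ dividing $w$ satisfies $p\mid P$ or $p^2\mid w$.

\begin{lem}\label{l: thin}
The sum of $r^{-\sigma}$ over all thin $r$ converges for $\sigma>\frac12$. Consequently there are $O(Y^{1/2+\varepsilon})$ thin numbers up to $Y$. For fixed $A\geq0$ and all $K\geq1$,
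\begin{equation}\label{e: thin tail}
\sum_{r\ \mathrm{thin},\ r>K}\frac{\tau(r)^A\sqrt{\log 2r}}{r}=O(K^{-1/3}).
\end{equation}
For fixed $q\geq 3$ and all $Y\geq2$,
\begin{equation}\label{e: triples}
\#\{(r,d,f):\ r\ \mathrm{thin},\ d\mid r,\ f\in\cA_q,\ rf\leq Y\}=O\bigl(Y/\sqrt{\log Y}\bigr).
\end{equation}
\end{lem}
\begin{proof}
For a non-abelian simple group $T$, let $e(T)$ be the product of $(1-p^{-\sigma})^{-1}$ over the primes dividing $|T|$. Then $e(T)=O(|T|^\varepsilon)$ for every $\varepsilon>0$. The sum in question is at most
$$\prod_{p\leq19}(1-p^{-\sigma})^{-1}\ \prod_p\Bigl(1+\sum_{j\geq2}p^{-j\sigma}\Bigr)\ \prod_T\Bigl(1+e(T)\sum_{j\geq1}|T|^{-j\sigma}\Bigr).$$
The second product converges because $\sigma>\frac12$. The third converges because there are $O(Y^{1/3})$ groups $T$ of order at most $Y$. The bound on the number of thin integers follows.

Since $\tau(r)^A\sqrt{\log 2r}=O(r^{1/12})$, the left side of \eqref{e: thin tail} is $O(K^{-1/3}\sum r^{-7/12})$, as required.

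In \eqref{e: triples}, the triples with $r\leq\sqrt Y$ number $O\bigl(\sum\tau(r)Y/(r\sqrt{\log Y})\bigr)$ by Lemma \ref{l: sieve}(1). The others number at most $\sum_{r>\sqrt Y}\tau(r)Y/r$. Now apply \eqref{e: thin tail} to both sums.
\end{proof}

\subsection{Affine primes}

Let $G$ be a finite group. A prime $p>19$ is {\it affine} for $G$ if it divides $|G|$ exactly once and does not divide the order of a non-abelian composition factor. Let $u(G)$ be the product of the affine primes, and put $r(G)=|G|/u(G)$.

\begin{lem}\label{l: affine}
The integer $r(G)$ is thin. If $p$ is affine for $G$, then $G/O_{p'}(G)$ is isomorphic to a subgroup of $AGL_1(p)$ that contains the translations.
\end{lem}
\begin{proof}
For the first assertion, take $P$ to be the product of the orders of the non-abelian composition factors of $G$.

Let $Q$ be a minimal normal subgroup of $\overline G=G/O_{p'}(G)$. Its order is divisible by $p$ and it is a direct power of a composition factor, so $Q\cong C_p$. The centralizer of $Q$ has a central Sylow $p$-subgroup, so it is the direct product of $Q$ and a group of order prime to $p$. The latter is normal in $\overline G$ and hence trivial. Thus $\overline G/Q$ embeds in $\mathrm{Aut}(Q)$, and the extension splits by the Schur--Zassenhaus theorem.
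\end{proof}

For an affine prime $p$, write $\lambda_p:G\to\Fp^*$ for the linear part of the homomorphism $G\to AGL_1(p)$. An element of $G$ has order divisible by $p$ if and only if its image is a non-trivial translation.

\begin{proof}[Proof of Theorem \ref{t: structure}]
If $|G|\geq\varepsilon g$ then $\mu\leq2/\varepsilon$, so $h$ and $\ell$ are bounded by an integer $R=R(\varepsilon)$. Every period divides $|G|$. Hence a given value of $|G|$ is compatible with $O(\tau(|G|)^R)$ genera. By \eqref{e: thin tail}, the number of $g\leq X$ admitting such a group with $r(G)>K$ is at most a constant multiple of
$$\sum_{r\ \mathrm{thin},\ r>K}\tau(r)^R\sum_{u\leq 84X/r}\tau(u)^R=O\bigl(X(\log X)^{2^R}K^{-1/3}\bigr).$$
Take $K=(\log X)^{3\cdot2^R+3}$ and discard the genera below $\sqrt X$. For a suitable $C$ and all but $O(X/\log X)$ genera, we then have $r(G)\leq(\log g)^C$ for every such $G$.

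Let $\pi$ be the set of affine primes of $G$. Each composition factor is a $\pi$-group or a $\pi'$-group, so $G$ has a Hall $\pi$-subgroup. This subgroup has index $r(G)$ and squarefree order, and so is metacyclic. The intersection of the groups $O_{p'}(G)$ for $p\in\pi$ has order dividing $r(G)$, and the quotient by it is metabelian by Lemma \ref{l: affine}.
\end{proof}

\subsection{Applications to large groups}

For the signatures of Lemma \ref{l: list} the affine primes are severely restricted.

\begin{lem}\label{l: types}
Suppose that $G$ acts with $0<\mu<\frac14$, and let $p$ be affine for $G$.
\begin{enumerate}
\item If the signature is not of the form $(2,4,n)$, then $p$ divides no period, and $p\equiv1\pmod q$ for some $q\in\{3,5,7\}$ depending only on the signature. If the signature is $(2,3,n)$, then $q=3$ and $6\mid n$.
\item If $G$ is a $(2,4,n)$-group, then $\lambda_p(x)=-1$ and one of the following holds:
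\begin{enumerate}
\item $\lambda_p(y)=-1$ and $p\mid n$;
\item $\lambda_p(y)$ has order $4$, $p\equiv1\pmod4$, $p\nmid n$ and $4\mid n$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Write $\lambda=\lambda_p$. Suppose first that there are three periods. Then $m_1,m_2<p$. If some $x_i$ had trivial image in $AGL_1(p)$, the image of $G$ would be generated by an element of order prime to $p$, which is impossible. So $\lambda(x_i)=1$ if and only if $p\mid m_i$. In particular $\lambda(x_1)$ and $\lambda(x_2)$ are non-trivial.

For the signature $(2,4,n)$ this gives (2), since $\lambda(z)$ is trivial in case (a) and has order $4$ in case (b). For $(2,3,n)$ we find that $\lambda(x_2)$ has order $3$ and $\lambda(x_3)$ has order $6$, which gives (1).

In the remaining signatures all periods are less than $p$. If $m_1$ or $m_2$ is an odd prime, take $q$ to be that prime. For $(2,6,n)$ we have $\lambda(x_1)=-1$ and $\lambda(x_3)\neq1$. So $\lambda(x_2)$ has order $3$ or $6$, and we take $q=3$.

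Finally consider $(2,2,2,3)$. If $\lambda(x_4)=1$, then $x_4$ has trivial image and the image of $G$ has order at most $4$, a contradiction. So again we may take $q=3$.
\end{proof}

We call $p$ {\it dihedral} in case (2a), and {\it Frobenius} in case (2b).

\begin{prop}\label{p: others}
There are $O(X/\sqrt{\log X})$ genera $g\leq X$ admitting an action with $\mu<\frac14$ whose signature is not of the form $(2,4,n)$.
\end{prop}
\begin{proof}
By Lemma \ref{l: types} we have $|G|=r(G)u(G)$ with $u(G)\in\cA_q$ for some $q\in\{3,5,7\}$, and every period divides $r(G)$. The signature either belongs to a finite list or is $(2,3,n)$ with $n\mid r(G)$. The order and the signature determine $g$, so the result follows from \eqref{e: triples} with $Y=84X$.
\end{proof}

\section{Groups of type $(2,4,n)$}\label{s: 24n}

In this section we prove Theorems \ref{t: main}, \ref{t: even} and \ref{t: odd}. Let $G$ be a $(2,4,n)$-group of genus $g$. Put $t=|G|/n$, which is the number of faces of the associated $4$-valent map. Then \eqref{e: RH} reads
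\begin{equation}\label{e: faces}
8(g-1)=t(n-4),\qquad |G|=8(g-1)+4t.
\end{equation}
Let $t(g)$ be the largest value of $t$ that occurs in genus $g$. Theorem \ref{t: AM} gives $t(g)\geq4$. By Proposition \ref{p: others},
\begin{equation}\label{e: reduction}
N(g)=8(g-1)+4t(g)\quad\text{for all but $O(X/\sqrt{\log X})$ values $g\leq X$.}
\end{equation}

Let $k$ be the product of the dihedral primes of $G$, let $f$ be the product of the Frobenius primes, and let $r=r(G)$. By Lemma \ref{l: types} we have $f\in\cA_4$, and there are positive integers $n_0$ and $t_0$ with
\begin{equation}\label{e: split}
|G|=rkf,\qquad n=n_0k,\qquad t=t_0f,\qquad r=n_0t_0.
\end{equation}
The quadruple $(r,n_0,k,f)$ determines $g$. We keep this notation throughout the section.

\subsection{Even genus}

The reason that parity matters is the following lemma.

\begin{lem}\label{l: parity}
If $g$ is even, then $k=1$ or $f=1$.
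\end{lem}
\begin{proof}
Suppose that $G$ has both a dihedral prime and a Frobenius prime. The two characters $\lambda_p$ together map $G$ onto $C_2\times C_4$. Let $L$ be the kernel. Write $n=4a$, so that $z^4$ is an element of $L$ of order $a$. By \eqref{e: faces},
$$g-1=\frac{|L|}{a}(a-1).$$
As $g$ is even, $a$ is even and $|L|/a$ is odd. So the Sylow $2$-subgroups of $L$ are cyclic and non-trivial. Hence $L$ has a unique subgroup $L_0$ of index $2$, and $z^4\notin L_0$.

The subgroup $L_0$ is normal in $G$, and $G/L_0$ is a central extension of $C_2$ by an abelian group. In this quotient $(xy)^4=x^4y^4[y,x]^6=1$. Thus $z^4\in L_0$, a contradiction.
\end{proof}

\begin{prop}\label{p: even tail}
For $K\geq1$, the number of even $g\leq X$ with $t(g)>K$ is
$$O\bigl(XK^{-1/3}+X(\log X)^{-1/2}\bigr).$$
\end{prop}
\begin{proof}
Choose $G$ with $t>K$. If $k=1$, then $g$ is determined by $(r,n_0,f)$, and \eqref{e: triples} bounds the number of such genera by $O(X/\sqrt{\log X})$.

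Otherwise $f=1$ by Lemma \ref{l: parity}, and so $r\geq t>K$. For each $r$ there are $\tau(r)$ choices of $n_0$ and at most $84X/r$ choices of $k$. Now apply \eqref{e: thin tail}.
\end{proof}

Call a set of positive integers {\it nearly periodic} if, for every $\eta>0$, it differs from a periodic set by a set of upper density less than $\eta$. Such sets have densities, and they are closed under finite unions and complements. Let $\cG_t$ be the set of genera of $(2,4,n)$-groups with $|G|/n=t$.

\begin{lem}\label{l: periodic}
For each $t\geq4$ the set $\cG_t$ is nearly periodic.
\end{lem}
\begin{proof}
By \eqref{e: faces}, $g\in\cG_t$ if and only if $n=4+8(g-1)/t$ is an integer and there is a $(2,4,n)$-group of order $tn$. Write $n=ab$, where the prime factors of $a$ are at most $t$ and those of $b$ exceed $t$. Suppose that $b>1$. We claim that such a group exists if and only if the following condition, which does not involve $b$, holds.
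\begin{quote}
There is a group $H=\langle x,y\rangle$ of order $ta$, in which $x$, $y$ and $xy$ have orders $2$, $4$ and $a$, and which has a homomorphism to $\{\pm1\}$ sending both $x$ and $y$ to $-1$.
\end{quote}

Given $H$, apply Lemma \ref{l: product} with $F$ the dihedral group of order $2b$, generated by two involutions. The result is a $(2,4,n)$-group of order $tn$.

Conversely let $G$ be such a group. The core of $\langle z\rangle$ has index dividing $t!$ in $G$, so it contains the subgroup $B$ of $\langle z\rangle$ of order $b$. Thus $B$ is normal in $G$. Put $H=G/B$; since $b$ is odd, the images of $x$ and $y$ have orders $2$ and $4$. Let $Q$ be a non-trivial Sylow subgroup of $B$. It is a cyclic Sylow subgroup of $G$ of odd order, it is centralized by $z$, and $x$ either centralizes or inverts it. If $x$ centralized $Q$, then $Q$ would be central, and hence a direct factor of $G$. This is impossible, as $G$ is generated by $2$-elements. So $x$ and $y$ both invert $Q$, and the action on $Q$ gives the required homomorphism. This proves the claim.

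The integers $n$ with $b=1$ have density zero. Those divisible by $p^j$ for some prime $p\leq t$ have density at most $t2^{-j}$. For all other $n$, the factor $a$ is determined by the class of $n$ modulo $(t!)^j$. Letting $j$ grow gives the result.
\end{proof}

\begin{lem}\label{l: eight}
If $g$ is even and $g\in\cG_8$, then $3$ divides $g$.
\end{lem}
\begin{proof}
Here $n=g+3$ is odd and $|G|=8n$. A Sylow $2$-subgroup of $G$ has order $8$ and contains an element of order $4$. So the automorphism group of each of its subgroups is a $\{2,3\}$-group. If $3\nmid n$, then Frobenius' theorem gives a normal $2$-complement in $G$, which must be $\langle z\rangle$. But then $G/\langle z\rangle$ has order $8$ and is generated by the image of $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: even}]
By \eqref{e: reduction} it suffices to study $t(g)$. Let $K>t$. By Proposition \ref{p: even tail}, the set of even $g$ with $t(g)=t$ differs from the set of even elements of
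$$\cG_t\setminus\bigcup_{t<t'\leq K}\cG_{t'}$$
by a set of upper density $O(K^{-1/3})$. By Lemma \ref{l: periodic} it is therefore nearly periodic, and so it has a density $\delta_t$. Proposition \ref{p: even tail} also shows that $\sum_t\delta_t=\frac12$.

Let $K\geq3$ and $j\in\{0,2\}$. Consider the integers $g\equiv j\pmod3$ such that $g-1$ has no prime factor up to $K$. They are even, and they have density
$$\frac12\prod_{p\leq K}(1-1/p)\gg\frac1{\log K}.$$
Since $t(g)$ divides $8(g-1)$, each of them satisfies $t(g)\in\{4,8\}$ or $t(g)>K$. The last possibility has upper density $O(K^{-1/3})$. So, for large $K$, a set of these $g$ of positive density has $t(g)\in\{4,8\}$. If $j=2$ then $t(g)=4$ by Lemma \ref{l: eight}. If $j=0$ then $t(g)\geq8$ for almost all of them, by Theorem \ref{t: AM} and \eqref{e: reduction}. Hence $\delta_4>0$ and $\delta_8>0$.

Now let $p$ be an odd prime, and let $H$ be the group of affine maps of $\Fp^2$ generated by
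$$x:(a,b)\mapsto(1-a,b),\qquad y:(a,b)\mapsto(-b,a).$$
The linear parts generate a dihedral group of order $8$, and $(xy)^2$ is the translation by $(-1,1)$. So $|H|=8p^2$ and $xy$ has order $2p$. Moreover $H$ has a homomorphism to $\{\pm1\}$ sending $x$ and $y$ to $-1$. For each $e>1$ prime to $2p$, Lemma \ref{l: product} with a dihedral group of order $2e$ gives a $(2,4,2pe)$-group with $t=4p$. Its genus is $1+p(pe-2)$, which is even. Thus $t(g)\geq4p$ on a set of even $g$ of positive density, and so infinitely many $\delta_t$ are positive.

For $p=3$ these genera are prime to $3$. The even $g$ with $N(g)=8(g+1)$ are also prime to $3$, by Theorem \ref{t: AM}. Hence $\delta_4<\frac13$. Finally, Proposition \ref{p: family} below shows that an odd $g$ with $N(g)=8(g+1)$ has $g-1\in\cB$. Such $g$ have density zero.
\end{proof}

\subsection{Odd genus}

In odd genus the two kinds of affine prime can occur together, and this produces much larger groups.

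\begin{prop}\label{p: family}
If $g$ is odd then $t(g)\geq4S(g-1)$, and so $N(g)\geq8(g-1)+16S(g-1)$.
\end{prop}
\begin{proof}
Let $e=S(g-1)$ and $n=4+2(g-1)/e$. Then $4\mid n$. Choose an integer $i$ with $i^2\equiv-1\pmod e$, and let
$$F=\langle a,b\mid a^e=b^4=1,\ b^{-1}ab=a^i\rangle,$$
a group of order $4e$. The elements $ab^2$ and $b$ generate $F$. They have orders $2$ and $4$, and their product has order $4$.

Let $D$ be the dihedral group of order $2n$, generated by involutions $v$ and $w$. Let $G$ be the subgroup of $F\times D$ generated by $x=(ab^2,v)$ and $y=(b,w)$. This is a $(2,4,n)$-group. Since $G$ projects onto $F$, the normal closure of $y^2=(b^2,1)$ is $\langle a,b^2\rangle\times1$, which has order $2e$. The quotient by it is generated by two involutions whose product has order $n$. So $|G|=4en$, and hence $t=4e$. By \eqref{e: faces} the genus of $G$ is $g$.
\end{proof}

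For the upper bound we observe that $S$ is completely multiplicative. So \eqref{e: faces} and \eqref{e: split} give
\begin{equation}\label{e: S}
S(g-1)=S(t_0)\,f\,S(n-4),\qquad\text{and hence}\qquad\frac{t}{S(g-1)}\leq\frac{t_0}{S(n-4)}.
\end{equation}
Thus $t$ can exceed $S(g-1)$ only when $S(n-4)$ is small, and a sieve shows that this is rare.

\begin{prop}\label{p: odd tail}
For $K\geq1$, there are $O(XK^{-1/3})$ genera $g\leq X$ admitting a $(2,4,n)$-group with $r>K$ and $S(n-4)\leq r$.
\end{prop}
\begin{proof}
Fix $r$ and $n_0$, and put $Z=84X/r$. We must count the pairs $(f,k)$ with $f\in\cA_4$, $fk\leq Z$ and $S(n_0k-4)\leq r$. The last condition implies that $n_0k-4$ has no prime factor $p>r$ with $p\equiv1\pmod4$. By Lemma \ref{l: sieve}(2) and (3), the number of pairs is at most a constant multiple of
$$\sum_{f\in\cA_4,\ f\leq Z}\frac{Z\sqrt{\log2r}}{f\sqrt{\log(2Z/f)}}=O\Bigl(\frac{X\sqrt{\log2r}}{r}\Bigr).$$
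Now sum over $n_0\mid r$ and over thin $r>K$, using \eqref{e: thin tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
The bound \eqref{e: lower} is Theorem \ref{t: AM} for even $g$ and Proposition \ref{p: family} for odd $g$.

For (1) we may assume that $K\geq4$. By \eqref{e: reduction} it suffices to count the genera with $t(g)>Ks(g)/4$. The even ones are covered by Proposition \ref{p: even tail}. For an odd one, \eqref{e: S} gives a group with $r\geq t_0>KS(n-4)/4$, so Proposition \ref{p: odd tail} applies with $K/4$ in place of $K$.

The even case of (2) is the inequality $\delta_4>0$. For the odd case let $K\geq3$, and consider the integers $g=2b+1$ such that $b$ has no prime factor up to $K$. They have density $\gg1/\log K$. Suppose that such a $g$ admits a group with $t>4S(g-1)$. Then $t_0>4S(n-4)$ by \eqref{e: S}. By Proposition \ref{p: odd tail}, the genera for which $r>K$ have upper density $O(K^{-1/3})$.

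Suppose instead that $r\leq K$. Then $t_0\leq K$, and $t_0$ divides $8(g-1)=16b$, so $t_0\in\{8,16\}$. This forces $S(n-4)=1$, and so $S(g-1)=f$ by \eqref{e: S}. If $f>1$, then $4\mid n$ by Lemma \ref{l: types}, and $32$ divides $t(n-4)=16b$. This is impossible because $b$ is odd. So $g-1\in\cB$, and such $g$ have density zero.

For large $K$ it follows that $t(g)=4S(g-1)$ on a set of odd $g$ of positive lower density. Now apply \eqref{e: reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: odd}]
By Theorem \ref{t: main}, almost all odd $g$ satisfy
$$8S(g-1)\leq N(g)-8g\leq S(g-1)\log g.$$
The proposed limit is continuous in $\theta$. So it suffices to show that the proportion of odd $g\leq X$ with $S(g-1)\leq X^\theta$ tends to $\frac2\pi\arcsin\sqrt\theta$.

Write $g-1=ab$, with $a\in\cA_4$ and $b$ an even element of $\cB$. Let $\alpha$ and $\beta$ be the constants that Lemma \ref{l: landau} provides for these two sets. By partial summation, the number of odd $g\leq X$ with $a\leq X^\theta$ is asymptotic to
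$$\sum_{a\in\cA_4,\ a\leq X^\theta}\frac{\beta X}{a\sqrt{\log(X/a)}}\sim\alpha\beta X\int_0^\theta\frac{dv}{\sqrt{v(1-v)}}=2\alpha\beta X\arcsin\sqrt\theta.$$
For $\theta\geq\frac12$, Lemma \ref{l: sieve}(1) bounds the number of the remaining odd $g\leq X$ by a constant multiple of
$$\frac{X}{\sqrt{\log X}}\sum_{b\in\cB,\ b\leq X^{1-\theta}}\frac1b=O\bigl(X\sqrt{1-\theta}\bigr)+o(X).$$
Letting $\theta\to1$ shows that $\pi\alpha\beta=\frac12$, and the result follows.
\end{proof}

\section{Larger groups and infinite families}\label{s: tail}

It remains to prove Theorem \ref{t: tail}. By \eqref{e: RH}, the condition $|G|\geq c(g-1)$ is equivalent to $\mu\leq2/c$. We treat the upper and lower bounds in turn.

\begin{prop}\label{p: upper}
We have $F_c(X)=O(X/\sqrt{\log X})$ for $c>8$. For every $\varepsilon>0$, we have $F_c(X)=O(X^{1/2+\varepsilon})$ for $c>24$, and $F_c(X)=O(X^{1/3+\varepsilon})$ for $c>48$.
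\end{prop}
\begin{proof}
Let $c>8$. By Proposition \ref{p: others} we need only consider $(2,4,n)$-groups. For these $\mu=\frac14-\frac1n\leq\frac2c$, so $n$ is bounded in terms of $c$. In \eqref{e: split} the factor $k$ is then bounded as well, and \eqref{e: triples} gives the first estimate.

If $c>24$, the signature is $(2,4,5)$ or $(2,3,n)$ with $7\leq n\leq11$. Lemma \ref{l: types} shows that $G$ has no affine prime. So $|G|$ is thin, and Lemma \ref{l: thin} gives the second estimate.

If $c>48$, the signature is $(2,3,7)$. Larsen \cite{larsen} proved that the sum of $g^{-\sigma}$ over the genera with $N(g)=84(g-1)$ converges for $\sigma>\frac13$. This gives the third estimate.
\end{proof}

\begin{prop}\label{p: lower}
For large $X$ we have
$$F_{24}(X)\gg\frac{X}{\sqrt{\log X}},\qquad F_{48}(X)\gg\frac{X^{1/2}}{\log X},\qquad F_{84}(X)\gg\frac{X^{1/3}}{\log X}.$$
\end{prop}
\begin{proof}
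The $(2,3,12)$ triangle group is residually finite and maps onto $C_6$. So there is a $(2,3,12)$-group $H$ that maps onto $C_6$. Let $e\in\cA_3$ be prime to $|H|$, and choose $\omega$ with $\omega^2+\omega+1\equiv0\pmod e$. Let $F=C_e\rtimes C_6$, where a generator of $C_6$ acts as the power map with exponent $-\omega$. Then $F$ is generated by elements of orders $2$ and $3$ whose product has order $6$. Lemma \ref{l: product} gives a $(2,3,12)$-group of order $e|H|$ and genus $1+e|H|/24$. The first estimate follows from Lemma \ref{l: landau}.

The Bolza surface $\Sigma$ has genus $2$, and its automorphism group is a $(2,3,8)$-group of order $48$. By the Hodge decomposition, $H_1(\Sigma;\mathbb C)$ has an invariant subspace of dimension $2$. If $p\equiv1\pmod{48}$, then $\Fp$ is a splitting field for the group and its characteristic is prime to $48$. So $H_1(\Sigma;\Fp)$ also has an invariant subspace of dimension $2$. The preimage of this subspace in $\pi_1(\Sigma)$ is a torsion-free normal subgroup of the $(2,3,8)$ triangle group, of index $48p^2$. Hence $N(p^2+1)\geq48p^2$, which gives the second estimate.

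Finally, Macbeath \cite{macbeath2} showed that $PSL_2(p)$ is a $(2,3,7)$-group whenever $p\equiv\pm1\pmod7$. Its genus is $1+p(p^2-1)/168$, and this gives the third estimate.
\end{proof}

Since $F_c(X)$ is non-increasing in $c$, Propositions \ref{p: upper} and \ref{p: lower} together prove Theorem \ref{t: tail}.

\end{document}
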